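\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\oo}{\bar o}
\begin{document}

\title{Exact equilibrium free energy of a lattice glass model in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lattice gas of Lopatin and Ioffe was proposed as a structural glass whose replica mean field theory is exact in infinite dimensions. We find its equilibrium free energy rigorously, with no assumption about the structure of its states. At half filling, for a wide class of frustrated interactions and at every temperature, the limit $d\to\infty$ is given by the maximum of an explicit function of one variable. The liquid solution is exact down to a melting temperature and fails below it. The transition is of first order. Below it the free energy is that of a periodic crystal, and it is independent of the density in an interval around half filling. In this region the solution with broken replica symmetry can describe only metastable states. At the other densities we obtain bounds and a criterion under which the liquid solution is exact.
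\end{abstract}

\maketitle

Can a simple Hamiltonian without disorder have a glass as its equilibrium phase? Mean field calculations often say that it can, but they compare only the states allowed by an ansatz. To settle the question one has to control all states, including ordered ones that nobody has guessed.

Lopatin and Ioffe \cite{LI} introduced a natural test case, a lattice gas whose interaction is a function of the hopping operator of the $d$-dimensional cubic lattice. They chose this function so as to avoid crystalline states. Summing the leading diagrams in $1/d$, they found a liquid solution and, at low temperature, a glass with one step of replica symmetry breaking (RSB). Mauri and Katsnelson \cite{MK} extended the model to vector spins and studied its dynamics. Related deterministic models were treated by Marinari, Parisi and Ritort \cite{MPR} and by Parisi and Potters \cite{PP}. The latter obtained a Thouless--Anderson--Palmer (TAP) functional by resumming the high temperature series, and found crystalline minima in special cases. Our formula has the form that their functional suggests. None of these derivations is a proof.

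The rigorous results closest to this problem need weak coupling or disorder. Fan, Misiakiewicz, Wang and Wen \cite{FMWW} established the replica symmetric free energy for deterministic delocalized couplings of norm less than $1/2$, in units of the temperature. Montanari and Ren \cite{MR} treated sparse couplings of spectral width less than one. A formula for all temperatures is known when the eigenvectors are random \cite{OAI}. In the model of Ref.~\cite{LI} the norm of the coupling grows like $d$, so these results do not apply at any fixed temperature.

In this paper we solve the half filled model at all temperatures. The method uses the fact that the bonds along any one axis are weak, of order $d^{-1/2}$. We first select a state of nearly optimal free energy that responds regularly to weak fields. We then cut the lattice one axis at a time and compute the information lost at each cut. This bounds the partition function from above. A differential inequality in the temperature shows that the bound is attained.

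The model is defined on the torus $(\mathbb Z/\ell\mathbb Z)^d$ with even $\ell\ge4$. There are $N=\ell^d$ sites and $\lfloor\bar\rho N\rfloor$ particles, $0<\bar\rho<1$. The occupation numbers $\rho_i=0,1$ have energy
\begin{equation}
H=\frac u2\sum_{i,j}(\rho_i-\bar\rho)J_{ij}(\rho_j-\bar\rho),\qquad J=f(\hat\varepsilon),\qquad \hat\varepsilon=\hat t/\sqrt{2d},
\end{equation}
where $u>0$ and $\hat t$ is the adjacency matrix. We assume that $f\ge0$ is smooth, grows at most polynomially, and vanishes somewhere but not everywhere. Every nonconstant polynomial that is bounded below has this form up to an additive constant. Ref.~\cite{LI} takes $f=\varepsilon^2$.

With $\sigma=2\rho-1$, $\bar m=2\bar\rho-1$ and $b=\beta u/4$ we have $\beta H=\frac b2(\sigma-\bar m)\cdot J(\sigma-\bar m)$. Let $\phi_d=N^{-1}\ln Z$. The side $\ell$ may depend on $d$ in any way, so the results also hold when the thermodynamic limit is taken first. The density of states $\nu_d$ of $\hat\varepsilon$ is the law of $\sqrt{2/d}\sum_a\cos k_a$. It converges, with all moments, to the standard Gaussian law $\nu$.

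Let $h(m)$ be the entropy of a spin with mean $m$, and define
\begin{equation}
G(x)=\frac12\min_{z>0}\Big[z-1-\int d\nu\,\ln(z+xf)\Big],\qquad
w_b(m)=h(m)+G\big(b(1-m^2)\big). \label{w}
\end{equation}
The liquid solution of Ref.~\cite{LI} is $-\beta F=w_b(\bar m)$. Let $\hat w_b$ be the concave envelope of $w_b$ on $[-1,1]$. We call $m_*$ a contact point if $\hat w_b(m_*)=w_b(m_*)$. Our result is the following.

{\it For every $b>0$, every density, and every contact point $m_*\in[|\bar m|,1)$,}
\begin{equation}
w_b(m_*)\le\liminf_{d\to\infty}\phi_d\le\limsup_{d\to\infty}\phi_d\le\hat w_b(\bar m). \label{main}
\end{equation}
{\it In particular, the liquid solution is exact whenever $\bar m$ is a contact point. If $m_c(b)$ is the largest maximizer of $w_b$, then}
\begin{equation}
\lim_{d\to\infty}\phi_d=\max_m w_b(m)\qquad\text{for }|\bar m|\le m_c(b). \label{half}
\end{equation}
{\it At half filling Eq.~(\ref{half}) holds at every temperature.}

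We need some properties of $G$. The minimizer $z(x)$ in Eq.~(\ref{w}) solves
\begin{equation}
\int\frac{d\nu}{z+xf}=1. \label{z}
\end{equation}
With $a=z/x$ and $g_n=\int d\nu\,(a+f)^{-n}$ this reads $x=g_1(a)$. It has a unique solution for every $x>0$, because $f$ is smooth and has a zero, so that $g_1(0^+)=\infty$. Differentiation gives
\begin{equation}
e(x)\equiv-xG'(x)=\frac{1-z}2=\frac12\int\frac{f\,d\nu}{a+f},\qquad
x^2G''(x)=\frac12\Big(1-\frac{g_1^2}{g_2}\Big)\ge0. \label{e}
\end{equation}
Thus $e$ is strictly increasing. The function $x^2G''$ is nondecreasing, since $\partial_a\ln(g_1^2/g_2)=2(g_3/g_2-g_2/g_1)\ge0$ by the Cauchy--Schwarz inequality. Put $\bar f=\int f\,d\nu$. From $\ln y\le y-1$ we get $G\ge-x\bar f/2$. Convexity and Eq.~(\ref{e}) then give $|G'|\le\bar f/2$ and $|z'|\le\bar f$. Since $h$ has infinite slope at $m=1$, it follows that $m_c<1$, so Eq.~(\ref{half}) is a case of Eq.~(\ref{main}).

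We approximate $f$ from below by smooth compactly supported functions $0\le f_M\uparrow f$. By the formulas above, the corresponding functions $G_M$ converge to $G$ uniformly on bounded sets, and with two derivatives on compact subsets of $(0,\infty)$. Until Eq.~(\ref{tap}) we assume that $f$ itself has compact support.

{\it Selection of a state.} For a law $\pi$ on $\{\pm1\}^N$ write $S(\pi)$, $m_\pi$ and $C_\pi$ for its entropy, mean and covariance matrix. Relative entropy is denoted by $D$, the operator norm by $\|\cdot\|$, and the Hilbert--Schmidt norm by $\|\cdot\|_2$. Fix $0<\kappa\le1/2$, a large number $L$ and bounded fields $\theta_i$. Put $K=1/(2\kappa)$ and $U(C)=LC(L+C)^{-1}$. Let $\mu$ maximize
\begin{equation}
\Phi(\pi)=S(\pi)-\frac b2\Tr JC_\pi+\theta\cdot m_\pi+\kappa|m_\pi|^2-\frac1L\Tr U(C_\pi) \label{Phi}
\end{equation}
over all laws, with no constraint on the particle number. The last two terms are at most $\kappa N$ and $N/L$ in size. They serve the same purpose as the decompositions into regular components of Austin and Eldan \cite{AE}.

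Write $m,C$ for the mean and covariance of $\mu$, and set $\xi=\sigma-m$ and $v_i=C_{ii}=1-m_i^2$. Constants in $O(\cdot)$ do not depend on $d$ or $L$. The symbol $o(\cdot)$ refers to $d\to\infty$ at fixed $L$, and $\oo(\cdot)$ to $d\to\infty$ followed by $L\to\infty$. All estimates are uniform for bounded $b$ and $\theta_i$, and uniform over the cuts and partitions used below.

For positive matrices $A,A_0$ one has
\[
\Tr A^{-1}=\Tr A_0^{-1}-\Tr A_0^{-2}(A-A_0)+\Tr(A^{-1}-A_0^{-1})A(A^{-1}-A_0^{-1}).
\]
Apply this with $A=L+C_\pi$ and $A_0=L+C$, and use $C_\pi\le\E_\pi\xi\xi^T$. With $Q=bJ+2L(L+C)^{-2}\ge0$ the result is
\[
\Phi(\pi)-\Phi(\mu)\ge\Phi_0(\pi)-\Phi_0(\mu)+\kappa|m_\pi-m|^2+L^{-2}\|U(C_\pi)-U(C)\|_2^2,
\]
where $\Phi_0(\pi)=S(\pi)+\E_\pi[-\frac12\xi\cdot Q\xi+(\theta+2\kappa m)\cdot\xi]$. The left side is nonpositive, so $\mu$ also maximizes $\Phi_0$. Therefore
\begin{equation}
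\mu(\sigma)\propto\exp\big[-\tfrac12\xi\cdot Q\xi+(\theta+2\kappa m)\cdot\xi\big], \label{gibbs}
\end{equation}
and $\Phi_0(\mu)-\Phi_0(\pi)=D(\pi\|\mu)$. We obtain the stability inequality
\begin{equation}
D(\pi\|\mu)\ge\kappa|m_\pi-m|^2+L^{-2}\|U(C_\pi)-U(C)\|_2^2\qquad\text{for all }\pi. \label{stab}
\end{equation}

Let $\Lambda(y)=\ln\E_\mu e^{y\cdot\xi}$. The tilted law $\mu_y\propto\mu\,e^{y\cdot\xi}$ has $D(\mu_y\|\mu)=y\cdot\nabla\Lambda-\Lambda$, and $\Lambda\ge0$. Hence Eq.~(\ref{stab}) gives
\begin{equation}
\Lambda(y)\le\tfrac12K|y|^2,\qquad|\nabla\Lambda(y)|\le2K|y|,\qquad D(\mu_y\|\mu)\le2K|y|^2. \label{sub}
\end{equation}
In particular $C\le K$.

For a lower bound on $C$ we use the usual Gaussian decoupling. Take $\lambda=\|Q\|+1$ and $y=(\lambda-Q)\xi+(\lambda-Q)^{1/2}g$, where $g$ is a standard Gaussian vector. Given $y$, the spins are independent, in fields $y_i+\theta_i+(2\kappa+\lambda)m_i$. These fields have mean squares $O(1)$. The covariance dominates the average conditional covariance, so
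\begin{equation}
c\le C\le K \label{cK}
\end{equation}
with $c>0$ independent of $d$ and $L$.

We shall smooth convex functions by the Moreau envelope \cite{Mo}, $\tilde\Lambda(y)=\min_p[\Lambda(p)+\frac L2|y-p|^2]$. For any smooth convex $\Lambda$ the minimizer $p(y)$ solves $p+\nabla\Lambda(p)/L=y$ and is 1-Lipschitz in $y$. Differentiating this equation, and using convexity, one finds
\begin{equation}
\nabla^2\tilde\Lambda(y)=U\big(\nabla^2\Lambda(p(y))\big),\qquad
\Lambda-\frac{|\nabla\Lambda|^2}{2L}\le\tilde\Lambda\le\Lambda. \label{mor}
\end{equation}
The last term of Eq.~(\ref{Phi}) was chosen to control exactly this Hessian.

{\it Weak random fields.} The field that one side of a cut exerts on the other is weak, but it need not be Gaussian. The following statement handles this.

{\it Fix $A$. Let $F$ be a $C^2$ function on $\mathbb R^n$, $n\le N$, with}
\begin{equation}
\|\nabla^2F(y)\|\le A,\qquad\|\nabla^2F(y)\|_2^2\le A\big(Nd^{-1/4}+d^{1/2}|y|^2\big). \label{flat}
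\end{equation}
{\it Let $y,\tilde y$ be centered random vectors, possibly dependent. Suppose that $\E e^{p\cdot y}\le e^{A|p|^2/2d}$ for all $p$, that $\E|\tilde y|^2\le AN/d$, and that $\tilde y$ lies in a fixed subspace of dimension $n_0=o(N)$. Then}
\begin{equation}
\E F(y+\tilde y)=\E F(\tilde y)+o(N/d). \label{weak}
\end{equation}

To prove it, fix $k\ge2$ and put $\tau=kA/d$. Take any random vector of mean square at most a constant times $N/d$, and add independent Gaussian noise of variance $\tau$ per coordinate in some subspace. This changes $\E F$ by $o(N/d)$. Indeed, by the heat equation the change is $\tau/2$ times an average of a partial Laplacian of $F$. The latter is at most $\sqrt N\|\nabla^2F\|_2$, whose mean is $o(N)$ by Eq.~(\ref{flat}).

Let $g$ be such noise on $\mathbb R^n$, and let $P$ project on the subspace containing $\tilde y$. Write $y+\tilde y+g=W+V$ with $W=P(y+\tilde y+g)$ and $V=(1-P)(y+g)$. Let $\gamma$ be the law of $(1-P)g$. Let $y_1,y_2$ be independent copies of $(1-P)y$, and let $g_0$ be standard Gaussian. The second moment of the density of $V$ with respect to $\gamma$ is
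\[
\E e^{y_1\cdot y_2/\tau}\le\E e^{|y_1|^2/2k\tau}=\E e^{g_0\cdot y_1/\sqrt{k\tau}}\le\E e^{|g_0|^2/2k^2}\le(1-k^{-2})^{-N/2}.
\]
Hence $D(V\|\gamma)\le N/k^2$. The capacity bound for a Gaussian channel shows that the mutual information of $V$ and $W$ is at most
\[
\frac{n_0}2\ln\Big[1+\frac{\E|P(y+\tilde y)|^2}{n_0\tau}\Big]=o(N).
\]
So the law of $V$ given $W$ has average relative entropy at most $N/k^2+o(N)$ with respect to $\gamma$.

Talagrand's inequality \cite{Ta} states that any law $\pi$ can be coupled to $\gamma$ with mean square distance at most $2\tau D(\pi\|\gamma)$. Applying it conditionally on $W$, we can write $V=g'+\Delta$. Here $g'$ has law $\gamma$ and is independent of $W$, while $\E\Delta=0$ and $\E|\Delta|^2\le2AN/(kd)+o(N/d)$. By Taylor's formula
\[
|F(W+V)-F(W+g')-\nabla F(g')\cdot\Delta|\le A|W||\Delta|+\tfrac12A|\Delta|^2 .
\]
By the Gaussian Poincar\'e inequality the variance of $\nabla F(g')$ is at most $\tau\E\|\nabla^2F(g')\|_2^2=o(N/d)$. Since $\E\Delta=0$, it follows that $\E\nabla F(g')\cdot\Delta=o(N/d)$.

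The noise $g'$ can be removed by the first step. Finally $W-\tilde y$ is centered and has mean square $o(N/d)$. As $\nabla F$ is $A$-Lipschitz, $\E F(W)=\E F(\tilde y)+o(N/d)$. The total error is at most $[c_Ak^{-1/2}+o(1)]N/d$, where $c_A$ depends only on $A$. Letting $k\to\infty$ proves Eq.~(\ref{weak}).

{\it Information across a cut.} Suppose that the lattice is partitioned into blocks $B$, each split into parts $B'$ and $B''$. Let $I$ be the sum over blocks of the mutual information, under $\mu$, between the spins in $B'$ and those in $B''$. For a matrix such as $C$, denote by $C'$, $C''$ and $C^\times$ the direct sums of its submatrices $C_{B'B'}$, $C_{B''B''}$ and $C_{B''B'}$. For a matrix $Y$ with the block structure of $C^\times$ define
\[
q(Y)=\Tr Y^TC^\times-\tfrac12\Tr Y^TC''YC'.
\]
Let $Y=Y_1+Y_2$, where $\sqrt d\,\|Y_1\|$ and $d\|Y_2\|_2^2/N$ are bounded and $Y_2$ has rank $o(N)$. We claim that
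\begin{equation}
I\ge q(Y)-\tfrac12K^2\|Y_2\|_2^2-2K^3L^{-1}\|Y\|_2^2-o(N/d). \label{low}
\end{equation}

Write $y_B$ for the part of a vector $y$ supported in $B''$. The variational formula for relative entropy, applied to the law of $B''$ given $B'$, gives
\begin{equation}
I\ge\Tr Y^TC^\times-\sum_B\E\Lambda\big((Y\xi')_B\big). \label{dv}
\end{equation}
By Eqs.~(\ref{sub}) and (\ref{mor}), replacing $\Lambda$ with $\tilde\Lambda$ costs at most $2K^3\|Y\|_2^2/L$. Consider
\[
F(y)=\sum_B\big[\tilde\Lambda(y_B)-\tfrac12y_B\cdot U(C)y_B\big].
\]
Since $|p(y_B)|\le|y_B|$, Eqs.~(\ref{stab}), (\ref{sub}) and (\ref{mor}) give $\|\nabla^2F\|\le L$ and $\|\nabla^2F\|_2^2\le2KL^2|y|^2$. So Eq.~(\ref{weak}) applies with $y=Y_1\xi'$ and $\tilde y=Y_2\xi'$. Together with $F(\tilde y)\le K|\tilde y|^2/2$ and $U(C)\le C$, this proves Eq.~(\ref{low}).

{\it Locality of the self energy.} By a cut we mean a division of the lattice into two parts according to a function $\chi=\pm1$ of a single coordinate. For now the whole lattice is one block. Only the hopping along one axis fails to commute with $\chi$, so $\|[\chi,e^{is\hat\varepsilon}]\|\le4|s|/\sqrt{2d}$. Fourier transformation of $f$ gives
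\[
\|J^\times\|=O(d^{-1/2}).
\]
We shall show that linear response holds across every cut:
\begin{equation}
C^\times=-b\,C''J^\times C'+\mathcal E,\qquad\|\mathcal E\|_2^2=\oo(N/d). \label{resp}
\end{equation}

By Eq.~(\ref{gibbs}), the law of $\xi''$ given $\xi'$ is $\omega_y\propto\omega_0e^{y\cdot\xi''}$ with $y=-Q^\times\xi'$, where $\omega_0$ is a fixed law. Put $\Lambda_0(p)=\ln\E_{\omega_0}e^{p\cdot\xi''}$. For every fixed $p$,
\begin{equation}
I\le\E D(\omega_y\|\omega_p)=\E\,y\cdot\xi''-\E\Lambda_0(y)+\Lambda_0(p). \label{up}
\end{equation}
Write $-Q^\times=Y_1+Y_3$ with $Y_1=-bJ^\times$. The function $2L(L+x)^{-2}$ has Lipschitz constant $4L^{-2}$ on $x\ge0$. Computing the commutator with $\chi$ in the eigenbasis of $C$ therefore gives $\|Y_3\|_2\le4L^{-2}\|C^\times\|_2$.

We first need a rough bound. Use Eq.~(\ref{dv}) with $Y=C^\times/K^2$ and Eq.~(\ref{sub}), and then Eq.~(\ref{up}) with $p=0$ and Jensen's inequality. This gives
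\[
\|C^\times\|_2^2/(2K^2)\le I\le\|Q^\times\|_2\|C^\times\|_2 .
\]
For $L\ge4K$ it follows that $\|C^\times\|_2^2$ and $\E|y|^2$ are $O(N/d)$.

Next apply Eq.~(\ref{stab}) to the product of the law of $\xi'$ with $\omega_p$. Its relative entropy with respect to $\mu$ is $\E D(\omega_p\|\omega_y)\le2\sqrt N\,\E|p-y|$. Thus
\[
\kappa|\nabla\Lambda_0(p)|^2+L^{-2}\big\|U(\nabla^2\Lambda_0(p))-U(C)''\big\|_2^2\le2\sqrt N|p|+O(Nd^{-1/2}).
\]
At $p=0$ this gives $|\nabla\Lambda_0(0)|=O(\sqrt Nd^{-1/4})$. The Moreau minimizer for $\Lambda_0$ then obeys $|p(y)|\le|y|+O(\sqrt Nd^{-1/4})$ for all $y$. Hence $F(y)=\tilde\Lambda_0(y)-\frac12y\cdot U(C)''y$ satisfies Eq.~(\ref{flat}). By Eq.~(\ref{weak}) with $\tilde y=0$,
\[
\E\tilde\Lambda_0(Y_1\xi')=\tilde\Lambda_0(0)+\tfrac12\Tr Y_1^TU(C)''Y_1C'+o(N/d).
\]
Adding the centered vector $Y_3\xi'$ to the argument changes the left side by $O(N/Ld)$, because $\nabla\tilde\Lambda_0$ is $L$-Lipschitz. Also $\|U(C)-C\|\le K^2/L$. Now take $p=p(0)$ in Eq.~(\ref{up}). Using $\Lambda_0(p(0))\le\tilde\Lambda_0(0)$ and $\Lambda_0\ge\tilde\Lambda_0$, we get
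\begin{equation}
I\le q(Y_1)+O(N/Ld)+o(N/d). \label{up2}
\end{equation}

The matrix $\mathcal E$ in Eq.~(\ref{resp}) is the gradient of $q$ at $Y_1$, and $\|\mathcal E\|_2^2=O(N/d)$. Split it as $\mathcal E_<+\mathcal E_>$ according to whether its singular values are below or above $R/\sqrt d$. Insert $Y=Y_1+\mathcal E_</(2K^2)$ in Eq.~(\ref{low}), with no low rank part, and compare with Eq.~(\ref{up2}). The result is
\[
\|\mathcal E_<\|_2^2/(4K^2)\le O(N/Ld)+o(N/d).
\]
This holds for each fixed $R$, and the constant in $O$ does not depend on $R$. It therefore also holds when $R\to\infty$ slowly enough with $d$. Then $\mathcal E_>$ has rank $O(N/R^2)=o(N)$, and the choice $Y_2=\mathcal E_>/(2K^2)$ gives the same bound for $\mathcal E_>$. This proves Eq.~(\ref{resp}).

By Eqs.~(\ref{cK}) and (\ref{resp}), a product of bounded matrices that contains two factors $C^\times$, or its transpose, has squared Hilbert--Schmidt norm $\oo(N/d)$. Up to such a term, $(C^{-1})^\times=-(C'')^{-1}C^\times(C')^{-1}$. Hence $\|(C^{-1}-bJ)^\times\|_2^2=\oo(N/d)$.

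Now choose the values of $\chi$ independently at random. Two sites that differ in the given coordinate are separated with probability $1/2$. Averaging over $\chi$ and summing over the $d$ axes gives
\begin{equation}
\sum_{i\ne j}(C^{-1}-bJ)_{ij}^2=\oo(N). \label{loc}
\end{equation}
This is the site diagonal self energy obtained diagrammatically in Ref.~\cite{LI} and used in the adaptive TAP method \cite{OW}. For the state $\mu$ it holds at every temperature.

{\it Entropy.} Fix $r$ and apply $rd$ cuts in succession, $r$ along each axis. Each cut splits the blocks produced by the earlier ones. At each step $C^\times$ is obtained from the matrix in Eq.~(\ref{resp}) by deleting the entries between different blocks. This increases neither norm. So $C^\times$ is still the sum of a matrix of operator norm $O(d^{-1/2})$ and a matrix of squared Hilbert--Schmidt norm $\oo(N/d)$.

The maximizer $(C'')^{-1}C^\times(C')^{-1}$ of $q$ splits in the same way. Inserting its first part in Eq.~(\ref{low}), we find
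\[
I\ge\tfrac12\|\Xi\|_2^2-\oo(N/d)=-\tfrac12\ln\det(1-\Xi^T\Xi)-\oo(N/d),\qquad\Xi=(C'')^{-1/2}C^\times(C')^{-1/2}.
\]
The second step uses $1-\Xi^T\Xi\ge c/K$ and $\|\Xi^T\Xi\|_2^2=\oo(N/d)$. The logarithmic term is the value of $I$ for a Gaussian vector with covariance $C$. Both sides therefore telescope when summed over the cuts. If $C_r$ is the block diagonal part of $C$ for the final partition, then
\[
\sum_BS(\mu_B)-S(\mu)\ge\tfrac12\ln\det C_r-\tfrac12\ln\det C-\oo(N),
\]
where $\mu_B$ is the marginal on $B$.

The first sum is at most $\sum_ih(m_i)$. For random cuts two distinct sites stay together with probability at most $2^{-r}$. So the cuts can be chosen with $\|C_r-\mathrm{diag}\,v\|_2^2\le2^{-r}K^2N$, and then $\ln\det C_r=\sum_i\ln v_i+O(2^{-r}N)$. Since $r$ is arbitrary,
\begin{equation}
S(\mu)\le\sum_i\big[h(m_i)-\tfrac12\ln v_i\big]+\tfrac12\ln\det C+\oo(N). \label{ent}
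\end{equation}

It remains to eliminate $C$. Put $z_i=z(bv_i)$ and $\Gamma=[\mathrm{diag}(z_i/v_i)+bJ]^{-1}$. The spectra of $C$ and $\Gamma$ are bounded above and away from zero. Hence, for a constant $c'>0$,
\[
\tfrac12\big[\Tr\Gamma^{-1}C-N-\ln\det\Gamma^{-1}C\big]\ge c'\|C-\Gamma\|_2^2 .
\]
The Golden--Thompson inequality $\Tr e^{A+B}\le\Tr e^Ae^B$ for symmetric matrices \cite{GT}, with the translation invariance of $J$, gives
\[
\Tr e^{-s\Gamma^{-1}}\le\sum_i\int d\nu_d\,e^{-s(z_i/v_i+bf)}.
\]
Through $\ln y=\int_0^\infty(e^{-s}-e^{-sy})\,ds/s$ this becomes $\ln\det\Gamma\le-\sum_i\int d\nu_d\ln(z_i/v_i+bf)$. We insert these bounds in Eq.~(\ref{ent}) and replace $\nu_d$ with $\nu$:
\begin{equation}
S(\mu)-\frac b2\Tr JC\le\sum_iw_b(m_i)-c'\|C-\Gamma\|_2^2+\oo(N). \label{tap}
\end{equation}

We can now prove the upper bound in Eq.~(\ref{main}). Let $\pi$ be the canonical Gibbs law for the original $f$. The mean of $\pi$ contributes a nonnegative energy and $f\ge f_M$, so $\ln Z\le S(\pi)-\frac b2\Tr f_M(\hat\varepsilon)C_\pi$. Take a uniform field $\theta$, and use $\Phi(\pi)\le\Phi(\mu)$ and Eq.~(\ref{tap}) for $f_M$. This gives
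\[
\limsup_{d\to\infty}\phi_d\le\max_m\big[h(m)+G_M(b(1-m^2))+\theta(m-\bar m)\big]+\kappa .
\]
Let $\kappa\to0$ and $M\to\infty$, and minimize over $\theta$. The right side becomes $\hat w_b(\bar m)$.

{\it Liquid and crystal states.} For the lower bound let $m_*$ be a contact point at coupling $b_0$, and put $v_*=1-m_*^2$. Let $\delta_b(m)$ be $w_b(m)$ minus its tangent line at $m_*$. With $v=1-m^2$, direct substitution gives
\begin{equation}
\delta_b(m)=\delta_0(m)+\int_{v_*}^v(v-y)\,b^2G''(by)\,dy+\frac{e(bv_*)}{v_*}(m-m_*)^2. \label{mono}
\end{equation}
The integral is nondecreasing in $b$ because $x^2G''$ is nondecreasing, and $e$ is strictly increasing.

Fix $0<b_1<b_0$. Since $\delta_{b_0}\le0$, we have $\delta_{b_1}\le-3\kappa(m-m_*)^2$ for some $\kappa\in(0,1/2]$. By the convergence of $G_M$, the same holds for $f_M$ with $2\kappa$ in place of $3\kappa$, for all large $M$. We now work with $f_M$. Eq.~(\ref{mono}) gives
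\begin{equation}
\delta_b(m)\le-2\kappa(m-m_*)^2\qquad\text{for }0\le b\le b_1, \label{marg}
\end{equation}
with $\kappa$ independent of $M$.

Take any pattern of signs $\zeta_i=\pm1$. Put $x=bv_*$ and
\[
\vartheta(b)=-w_b'(m_*)=\mathrm{artanh}\,m_*+m_*[z(x)-1]/v_* .
\]
Choose $\theta=(\vartheta-2\kappa m_*)\zeta$ and add the constant $\kappa Nm_*^2$ to $\Phi$. The third and fourth terms of Eq.~(\ref{Phi}) then become $\vartheta\,\zeta\cdot m_\pi+\kappa|m_\pi-m_*\zeta|^2$. Define the deficit
\[
\eta(b)=w_b(m_*)+\vartheta(b)m_*-N^{-1}\max\Phi .
\]
Let $\Gamma_*=v_*[z(x)+xJ]^{-1}$. Since $z'$ is bounded and $v_i\ge c$, we have $\|\Gamma-\Gamma_*\|_2=O(|m-m_*\zeta|)$. Eqs.~(\ref{tap}) and (\ref{marg}) therefore give
\begin{equation}
|m-m_*\zeta|^2+\|C-\Gamma_*\|_2^2\le A_1N\eta(b)+\oo(N), \label{near}
\end{equation}
with $A_1>0$ independent of $d$, $L$ and $b\le b_1$.

The function $\eta$ is Lipschitz. Wherever it is differentiable, the derivative of $\max\Phi$ equals $-\frac12\Tr JC+\vartheta'\,\zeta\cdot m$. We have $\vartheta'=m_*z'(x)$, and
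\[
\tfrac12\Tr J\Gamma_*=-Nv_*G'(x)+o(N),\qquad
\Tr(C-\Gamma_*)=-2m_*(\zeta\cdot m-Nm_*)-|m-m_*\zeta|^2+o(N).
\]
Combining these,
\[
N\eta'=\tfrac12\Tr(J+z')(C-\Gamma_*)+O(|m-m_*\zeta|^2)+o(N).
\]

The trace looks linear in $C-\Gamma_*$, but locality of the self energy makes it quadratic. To see this, use
\[
C-\Gamma_*=-\Gamma_*(C^{-1}-\Gamma_*^{-1})\Gamma_*+(C-\Gamma_*)C^{-1}(C-\Gamma_*).
\]
By Eq.~(\ref{loc}), the bounded matrix $C^{-1}-\Gamma_*^{-1}$ is diagonal up to an error of squared Hilbert--Schmidt norm $\oo(N)$. The bounded matrix $\Gamma_*(J+z')\Gamma_*$ has diagonal entries $o(1)$, because differentiating Eq.~(\ref{z}) gives $\int d\nu\,(f+z')/(z+xf)^2=0$. So the first term contributes $\oo(N)$ to the trace, and the second contributes $O(\|C-\Gamma_*\|_2^2)$.

With Eq.~(\ref{near}) we obtain $\eta'\le A_2\eta+\oo(1)$ for a constant $A_2$. Independent spins with means $m_*\zeta_i$ show that $\eta(0)\le1/L$. Gronwall's inequality then gives $\eta(b_1)\le\oo(1)$. Thus at $b=b_1$, for every pattern $\zeta$, the state $\mu$ satisfies
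\begin{equation}
|m-m_*\zeta|^2=\oo(N),\qquad C\le K,\qquad
S(\mu)-\frac{b_1}2\Tr f_M(\hat\varepsilon)C\ge N\big[h(m_*)+G_M(b_1v_*)\big]-\oo(N). \label{trial}
\end{equation}

We next choose a pattern that costs no energy, using the simplex code. Fix $r$. Label $j$ axes with each nonzero vector of $\mathbb F_2^r$, and the remaining axes with zero. If axis $a$ has label $\alpha_a$, let the sign $\zeta$ at the site $(x_1,\dots,x_d)$ be a function of $\sum_ax_a\alpha_a\in\mathbb F_2^r$. This pattern has period two along every axis. Its mean $\bar\zeta$ can be any multiple of $2^{1-r}$ in $[-1,1]$. Since $|\bar m|\le m_*$, we can arrange that $|m_*\bar\zeta-\bar m|\le2^{1-r}$.

Every nontrivial character of $\mathbb F_2^r$ gives a wave that alternates along exactly $2^{r-1}j$ axes. Hence
\[
\hat\varepsilon\,(\zeta-\bar\zeta)=\sqrt{2/d}\,(d-2^rj)\,(\zeta-\bar\zeta).
\]
Choose $j=2^{-r}d+O(\sqrt d)$ so that this eigenvalue tends to a zero of $f$. There are enough axes, since $(2^r-1)j\le d$ for large $d$. The profile $n=\bar m+m_*(\zeta-\bar\zeta)$ then has the required density, and $(n-\bar m)\cdot J(n-\bar m)=o(N)$.

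Three small corrections turn $\mu$ into a trial state for the original model. In the last two we use the fact that altering on average a fraction $\alpha\le1/2$ of the spins changes the entropy by at most $Nh(1-2\alpha)$.

First, restore $f$ in place of $f_M$. This raises $\Tr JC$ by at most $KN\int(f-f_M)\,d\nu_d$, and $K$ does not depend on $M$.

Second, reset each spin independently to the sign of $n_i-m_i$, with the probability that makes its mean equal to $n_i$. For large $r$ the $|n_i|$ stay away from one, so this probability is $O(|n_i-m_i|)$. The covariance remains at most $K+1$ and changes by $O(|n-m|)$ in Hilbert--Schmidt norm. Since $\|J\|_2^2=O(N)$, the term $\Tr JC$ changes by $O(\sqrt N|n-m|)$.

Third, the particle number now has variance $O(N)$. We make it exact by flipping $O(\sqrt N)$ spins on average. The mean energy changes by $O(\|J\|N^{3/4})=o(N)$, because $\|J\|$ is polynomial in $d$ and $N\ge4^d$.

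Apply the Gibbs variational principle to the resulting law and use Eq.~(\ref{trial}). Letting $d$, $L$, $r$ and $M$ tend to infinity in this order gives $\liminf\phi_d(b_1)\ge w_{b_1}(m_*)$. Finally, $\phi_d$ is convex and nonincreasing in $b$, and its slope at $b=0$ is $O(\int f\,d\nu_d)+o(1)$. It is therefore Lipschitz uniformly in $d$, and we may let $b_1\uparrow b_0$. This completes the proof of Eq.~(\ref{main}).

{\it Thermodynamics of the melting transition.} At half filling let $b_m=u/(4T_m)$ be the supremum of the couplings at which $m=0$ maximizes $w_b$. It is positive, because $h(m)\le\ln2-m^2/2$ and $|G'|\le\bar f/2$. It is finite, because $w_b(0)\to-\infty$ as $b\to\infty$ while $w_b(1)=0$. By Eq.~(\ref{mono}) with $m_*=0$, zero is the only maximizer for $b<b_m$. Thus the liquid solution is exact if and only if $T\ge T_m$.

Eq.~(\ref{e}) gives $w_b''(0)=-z(b)<0$, so $m=0$ is always a strict local maximum. The maximizers for $b>b_m$ therefore stay away from zero as $b\downarrow b_m$, and $m_c(b_m)>0$. Since $\partial_bw_b(m)=-e(b(1-m^2))/b$ is strictly increasing in $|m|$, the slope of Eq.~(\ref{half}) jumps at $b_m$. The energy and the entropy are discontinuous there. The same monotonicity shows that $m_c$ is nondecreasing in $b$.

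The entropy of the liquid at $T_m$ is $w_{b_m}(0)+e(b_m)>0$, because $w_{b_m}(0)\ge w_{b_m}(1)=0$. Melting thus lies strictly above any temperature at which the liquid entropy vanishes. For $T\le T_m$ the free energy per site is the same at all densities with $|\bar m|\le m_c$, and it is attained by the periodic states constructed above.

The thermodynamic RSB solution of Ref.~\cite{LI} maximizes the replica free energy over the block size, and block size one gives the liquid. Wherever the two solutions differ, the RSB free energy is therefore the higher one. By Eq.~(\ref{half}) the true free energy never exceeds that of the liquid. So the RSB solution is not the equilibrium anywhere in the region $|\bar m|\le m_c$, whichever $f$ in our class is chosen.

For $f=\varepsilon^2$ one has $g_1(a)=\sqrt{\pi/2a}\,e^{a/2}\,\mathrm{erfc}\sqrt{a/2}$. A hand estimate from its power series, which no proof above uses, gives $b_m\approx3.73$, or $T_m\approx0.067u$. This is about three times the temperature $0.023u$ at which the liquid entropy vanishes. It also gives $(1-m_c)/2\approx7\times10^{-4}$ at $T_m$. For this interaction Eq.~(\ref{half}) thus covers roughly $0.001<\bar\rho<0.999$ at all $T\le T_m$.

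Some questions remain open. At densities where $\hat w_b$ is a sloping segment lying above $w_b$, our bounds do not meet. We have not determined which of the many degenerate patterns the Gibbs measure selects. Our results also say nothing about the supercooled liquid, for which the dynamical transition and the cooling process of Ref.~\cite{LI} may remain the right description.

In summary, we have obtained the exact $d\to\infty$ free energy of the Lopatin--Ioffe model at half filling at all temperatures, and over an interval of densities below the melting point. Their liquid solution is correct down to $T_m$. At that temperature a first order transition takes the free energy to that of a crystal, so in this region the glass of the replica theory can only be metastable.

\end{document}
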